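\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={5.8in,9.1in},centering,letterpaper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\can}{\mathrm{can}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\slk}{sl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Real algebraic open books for overtwisted structures]
{Real Algebraic Open Books for Overtwisted Structures on 3-spheres and on Singularity Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
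We prove that every overtwisted contact structure on the 3-sphere is supported by the
Milnor open book of an explicit real polynomial, with planar pages and with the least
possible number of binding components, which is at most four. We also determine exactly
which overtwisted structures come from functions $f\ov g$ with $f,g$ holomorphic.
Finally we characterize the normal surface singularities on whose link every overtwisted
structure is real algebraic. They include all those whose link is a rational homology
sphere, and no cusp singularity.
\end{abstract}
\maketitle

\section{Introduction}

Let $(X,0)\subset(\C^n,0)$ be a normal germ of a complex algebraic surface and let $M$ be
its link. The Milnor open books of holomorphic functions on $X$ all support one tight
contact structure $\xi_{\can}$, the Milnor fillable one \cite{CNP}. Now let $h:X\to\C$ be
a real polynomial, that is, a polynomial in $z$ and $\ov z$. Suppose that $h(0)=0$ and that
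$h$ is a submersion on a punctured neighborhood of $0$. Such an isolated critical point
still has a Milnor open book \cite{Mi}, but the supported contact structure $\xi_h$ may be
overtwisted. We call the open book and $\xi_h$ \emph{real algebraic on $X$}. For $M=S^3$ we
always take $X=\C^2$.

The overtwisted structures on $S^3$ are classified by $d_3\in\Z+\frac12$.
Inaba \cite{In} realized every value of $d_3$ by a real polynomial, with no bound on the
genus of the page. Karadereli and \"Ozt\"urk \cite{KO} obtained planar pages, from
functions $f\ov g$ with $f,g$ holomorphic, for all positive $d_3$ with finitely many
exceptions: nine in the first arXiv version and thirteen in the published one. They asked
about the exceptions, about negative $d_3$, and about other Milnor fillable manifolds.
Bode \cite{Bo} proved that closures of homogeneous braids are real algebraic. Applied to
connected sums of negative Hopf links, this gives planar pages for all positive $d_3$, with
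a number of binding components that grows with $d_3$. Our first result covers all values of
$d_3$, with the smallest possible pages.

\begin{theorem}\label{main}
Every overtwisted contact structure on $S^3$ is supported by a real algebraic open book
with planar pages. The binding has two components if $d_3=\frac12$, three if
$d_3\in\{-\frac12,\frac32\}$, and four otherwise.
\end{theorem}

These numbers cannot be lowered, even among planar open books that are not algebraic
\cite{EO}. Lekili \cite{Le} showed that they are attained by smooth open books, and that no
supporting open book of any genus has a page of larger Euler characteristic.

For functions $f\ov g$ the answer depends on the orientation of $S^3$. Reversing the
orientation amounts to replacing $h(x,y)$ by $h(x,\ov y)$.

\begin{theorem}\label{fgbar}
Let $\xi$ be an overtwisted contact structure on $S^3\subset\C^2$.
\begin{enumerate}
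\item[(a)] With the complex orientation, $\xi=\xi_{f\ov g}$ for some holomorphic $f,g$ if and
only if $d_3(\xi)\le\frac12$.
\item[(b)] With the opposite orientation, this holds if and only if $d_3(\xi)\ge\frac12$.
\end{enumerate}
Whenever $f,g$ exist, they can be chosen to be polynomials such that the pages are planar
and have at most six boundary components.
\end{theorem}

The theorem of \cite{KO} belongs to case (b). The monodromies there are read off from
\cite{EN}, whose convention gives negative twists to holomorphic germs, and negative twists
are then counted as left-handed. For example, family (III) of \cite{KO} at $u=0$ has
$d_3=\frac32$; compare row 2 of Table~\ref{table}. So Theorem~\ref{fgbar}(b) removes all the
exceptions of \cite{KO} within the same class of functions, and it shows that the
positivity observed there is forced. From now on links carry the complex orientation.

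We turn to a general germ $X$. Let $\tilde X\to X$ be a good resolution with exceptional
divisor $E=\bigcup E_i$, and let $\iota:H_1(M;\Z)\to H_1(\tilde X;\Z)=H_1(E;\Z)$ be the
natural surjection. Regard $E$ as a real algebraic surface, and let
$H_1^{\alg}(E)\subset H_1(E;\Z/2)$ be spanned by the classes of real algebraic curves. An
irreducible curve lies in a single $E_i$, so $H_1^{\alg}(E)=\bigoplus H_1^{\alg}(E_i)$.
For a plane field $\xi$ on $M$, let $\delta(\xi)\in H_1(M;\Z)$ be Poincar\'e dual to the
difference between the spin$^c$ structures of $\xi$ and $\xi_{\can}$.

\begin{theorem}\label{links}
Let $\xi$ be a contact structure on the link $M$ of $X$.
\begin{enumerate}
\item[(a)] If $\xi$ is real algebraic on $X$, then $\iota\delta(\xi)$ mod $2$ lies in
$H_1^{\alg}(E)$.
\item[(b)] The converse holds if $\xi$ is overtwisted and the dual graph of $E$ is a tree.
\item[(c)] Every overtwisted structure on $M$ is real algebraic on $X$ if and only if
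$H_1^{\alg}(E)=H_1(E;\Z/2)$.
\end{enumerate}
\end{theorem}

The condition in (c) holds if $M$ is a rational homology sphere, and it fails if the dual
graph has a cycle. In the remaining cases it depends on the complex curves $E_i$; see
\cite{Hu} for genus one. For a cusp singularity $M$ is a torus bundle, and (a) says that the
Euler class of $\xi$ is divisible by $4$ on the fiber. This does not depend on the choice of
$X$, because $M$ determines the minimal good resolution graph \cite{Ne}. On the other hand
overtwisted structures realize every even value. So, for polynomials on complex surface
germs, the last question of \cite{KO} has a negative answer.

We do not settle the following.

\begin{question}
Does Theorem~\ref{links}(b) hold when the dual graph has cycles? Can the open books in (b)
be chosen planar?
\end{question}

Nor do we address the conjecture of Benedetti and Shiota \cite{BS} that every fibered link
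in $S^3$ is real algebraic.

Section~\ref{prelim} contains two lemmas, one for recognizing a Milnor open book and one for
finding its plane field. In Section~\ref{four} we construct the open books with four
binding components. In Section~\ref{calc} we compute $d_3$ for functions $f\ov g$.
Theorems~\ref{main} and~\ref{fgbar} are proved in Section~\ref{proofs}, and
Theorem~\ref{links} in Section~\ref{general}.

\section{Milnor open books and plane fields}\label{prelim}

\subsection{Milnor open books}
Let $\rho\ge0$ be a real polynomial on $X$ with an isolated zero at $0$, and put
$M_\eps=\{\rho=\eps\}$. Let $h$ have an isolated critical point. For $0<\eps'\ll\eps\ll1$, the
boundary of $\{\rho\le\eps,\ |h|\le\eps'\}$ is a copy of $M$ once its corners are rounded.
The Milnor open book is $\arg h$ on this boundary. Up to isotopy it does not depend on
$\rho,\eps,\eps'$.

Call a pair of tangent vectors $(W,V)$ \emph{good} for $h$ if both $d\rho\wedge d\arg h$ and
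$d|h|\wedge d\arg h$ are positive on it. Our pairs will be good for the following reason:
$V\log\rho$ and $V\log h$ are bounded; $V\arg h$, $W\log\rho$ and $W\log|h|$ are at least
a positive constant; and $W\arg h$ is as small as we please. The next lemma is Milnor's
inflation argument \cite[\S11]{Mi}.

\begin{lemma}\label{good}
Let $h$ be a real polynomial with $h(0)=0$. Suppose that near $0$ it is a submersion along
$h^{-1}(0)\setminus\{0\}$ and has a good pair at every point where $h\ne0$. Then $h$ has an
isolated critical point, and its Milnor open book is $\arg h$ on $M_\eps$.
\end{lemma}

\begin{proof}
The two 2-forms are nonzero, so $h$ is a submersion, and so is $\arg h$ on $M_\eps$. The
plane of a good pair contains a vector that preserves $\arg h$ and increases both $\rho$ and
$|h|$. Patch these vectors by a partition of unity. The resulting flow pushes the tube
$|h|=\eps'$ out to $M_\eps$ and preserves $\arg h$.
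\end{proof}

Note that a pair which is good for $h$ is also good for $\rho^kh$ when $k\ge0$.

\subsection{Plane fields}
We identify a nowhere zero vector field with a plane field transverse to it. We use the
following standard facts.

\begin{enumerate}
\item[(P1)] Each homotopy class of plane fields contains exactly one overtwisted structure
up to isotopy \cite{El}. The classes with a given spin$^c$ structure form one orbit of an
action of $\Z$. If the Euler class is not torsion, the orbit is finite. If it is torsion, the
classes are distinguished by $d_3$, which the generator raises by $1$ \cite{Go}. A negative
stabilization of an open book acts as the generator and gives an overtwisted structure.
\item[(P2)] A half Lutz twist along a positively transverse link $T$ adds $[T]$ to $\delta$.
(This fixes the sign of $\delta$.) If $T$ is null-homologous and the Euler class is
torsion, the twist changes $d_3$ by $-\slk(T)$ \cite[\S4.3]{Ge}.
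\item[(P3)] The only tight structure on $S^3$ is $\xi_{\rm st}$, and it has $d_3=-\frac12$.
If an open book on $S^3$ with page $\Sigma$ supports $\xi$ and its mirror image supports
$\xi^*$, then $d_3(\xi)+d_3(\xi^*)=-\chi(\Sigma)$. This is Rudolph's splitting of the Milnor
number \cite{Ru}.
\end{enumerate}

The link between reversed binding components and Lutz twists appears in Ishikawa's work
\cite{Is}. We need only its homotopical form.

\begin{lemma}\label{lutz}
Let $(L,\theta)$ be an open book supporting $\xi$. Let $V$ be a nowhere zero vector field that
is tangent to $L$ and has $V\theta>0$ off $L$. Let $T$ consist of the components of $L$ along
which $V$ opposes the boundary orientation, and orient $T$ by $V$. Then $\xi$ is homotopic to
the half Lutz twist of $V$ along $T$.
\end{lemma}

\begin{proof}
For fixed $T$ the fields with these properties form a convex set, so they are all homotopic.
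For $T=\emptyset$ this set contains a Reeb field of $\xi$. In general we may therefore assume
that $V=\partial_t-\partial_\varphi$ near $T$, in cylindrical coordinates $(t,r,\varphi)$ with
$\theta=-\varphi$. The half Lutz twist replaces $V$ by $a(r)\partial_t-\partial_\varphi$ with
$a(0)<0$. This field belongs to the convex set for $T=\emptyset$.
\end{proof}

\section{Real algebraic open books with four binding components}\label{four}

For $j\in\Z$ put $a=|j|+1$ and $\phi=x^{a+j}\ov x^{\,a}$, a monomial of degree
$k=j+2a\ge2$. Define
\[
h_j(x,y)=x\,y\,(y-\phi)\,\ov{(y^2-x\phi^2)} .
\]

\begin{proposition}\label{hj}
The polynomial $h_j$ has an isolated critical point. The page of its Milnor open book is a
sphere with four holes, and $d_3(\xi_{h_j})=\frac12-2j$.
\end{proposition}

\begin{proof}
Take $\rho=|x|^2+|y|^2$ and write $h=h_j$. Away from the origin the four factors of $h$ have
disjoint regular zero sets. Where $x\ne0$ put $\eta=y/\phi$, so that
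\[
h=|\phi|^4\,x\,\eta\,(\eta-1)\,\ov{(\eta^2-x)} .
\]
Let $V_{p,q}$ and $W_{p,q}$ generate the flows $(e^{ipt}x,e^{iqt}y)$ and $(e^{pt}x,e^{qt}y)$.
Then $V_{p,q}\rho=0$, and $W_{p,q}\log\rho\ge2$ for $p,q\ge1$.

The fields $V_{1,j}$ and $W_{1,k}$ preserve $\eta$. Hence, for $|\eta|\ge|x|^{1/4}$,
\begin{equation}\label{outer}
V_{1,j}\log h=i+O(|x|^{1/2}),\qquad W_{1,k}\log h=4k+1+O(|x|^{1/2}).
\end{equation}
The fields $V_{2,2j+1}$ and $W_{2,2k+1}$ preserve $\eta^2/x$. Hence, for $|\eta|\le2|x|^{1/4}$,
\begin{equation}\label{inner}
V_{2,2j+1}\log h=i+O(|x|^{1/4}),\qquad W_{2,2k+1}\log h=8k+5+O(|x|^{1/4}).
\end{equation}
These pairs are good, so Lemma~\ref{good} applies.

\emph{The page.} Cut $M_\eps$ along the torus $|\eta|=|x|^{1/4}$. The fields $V_{1,j}$ and
$V_{2,2j+1}$ generate circle actions on the two sides. By \eqref{outer} and \eqref{inner},
$\arg h$ is monotone of degree one on every orbit off the binding. Each side therefore meets
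an open page in a copy of its space of such orbits. On the outer side this is a disk with
coordinate $\eta$, punctured at $1$ and $\infty$. On the inner side it is a disk with
coordinate $\eta^2/x$, punctured at $0$ and $1$. The union of the two is a sphere with four
punctures.

\emph{The plane field.} For $|\eta|$ large we have
$V_{1,q}\arg h=1+O(|q-j|/|\eta|)+O(|x|^{1/2})$. Fix a large constant $R$, and then take $\eps$
small. On $M_\eps$ put $V=V_{1,q}$, where $q$ is a function of $|\eta|$ with
\[
q=j+\tfrac12\ \text{ for }|\eta|\le|x|^{1/4},\qquad
q=j\ \text{ for }2|x|^{1/4}\le|\eta|\le R,\qquad
q=1\ \text{ for }|\eta|\ge2R,
\]
and monotone on the two remaining intervals. Then $V$ is tangent to the binding, and
$V\arg h>0$ off the binding. The standard contact form takes the value $|x|^2+q|y|^2$ on $V$.
This is positive, since $|y|\le2R|x|^2$ wherever $q\ne1$. So $V$ represents $\xi_{\rm st}$.

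The only component along which $V$ opposes the boundary orientation is the zero set $T$ of
the conjugated factor. It is the closure of the 2-braid $\sigma_1^{2j+1}$, so
$\slk(T)=2j-1$. Lemma~\ref{lutz} and (P2) give $d_3=-\frac12-(2j-1)$.
\end{proof}

\section{Calculation of the 3-dimensional invariant for $f\ov g$}\label{calc}

Let $f,g$ be holomorphic germs on $\C^2$, with links $L_f$ and $L_g$. If $f\ov g$ has an
isolated critical point then $fg$ is reduced, so we assume this. Take the minimal embedded
resolution of $fg$, blowing up at least once. For an exceptional curve $E_i$ put
\[
m_i=\operatorname{ord}_{E_i}f-\operatorname{ord}_{E_i}g,\qquad
\chi_i=2-(\text{valence of }E_i),
\]
where the valence also counts branches of $fg$. Let $F_i$ be the link of a generic curve
transverse to $E_i$. All these links have their complex orientations.

By \cite{Pi,PS}, $f\ov g$ has an isolated critical point if and only if $m_i\ne0$ whenever
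$\chi_i<0$. Its Milnor open book is then the fibration of $L_f-L_g$. In that case $m_i\neq0$
also when $\chi_i=1$. Otherwise the vanishing would propagate along a chain until it reached
a branch or a curve with $\chi_i<0$. The page $\Sigma$ satisfies \cite{EN}
\begin{equation}\label{euler}
\chi(\Sigma)=\sum_i|m_i|\,\chi_i .
\end{equation}

Write $\lambda=d_3(\xi_{f\ov g})+\frac12$ and
\[
A=L_f+\sum_{m_i>0}\chi_iF_i,\qquad B=L_g+\sum_{m_i<0}\chi_iF_i .
\]
The next formula is a form of Neumann and Rudolph's computation for graph links \cite{NR}.
We include a proof in order to fix the sign.

\begin{lemma}\label{NR}
$\lambda=\lk(A,B)$.
\end{lemma}

\begin{proof}
Decompose $S^3$ into circle bundles over the punctured curves $E_i$, solid tori around the
binding, and thickened tori. The piece over a curve with $m_i=0$ is itself a thickened
torus. Choose fields $U$ and $V$ as in Lemma~\ref{lutz}, with $T=\emptyset$, for $fg$ and
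$f\ov g$ respectively. Thus $U$ represents $\xi_{\rm st}$.

In the standard model of the two fibrations, $U$ is the fiber direction over $E_i$, and
$V=\operatorname{sign}(m_i)\,U$ there if $m_i\neq0$. Also $V=U$ on $L_f$ and $V=-U$ on $L_g$.
Elsewhere both fields are invariant under the torus action and tangent to the tori. An
invariant unit field on a thickened torus is a path in $S^2$, so up to homotopy only its end
values matter.

Let $\nu$ be a section of $U^\perp$ that is normal to the tori, radial near the binding, and
lifted from a vector field on the base over each punctured $E_i$. By the Poincar\'e--Hopf
theorem its zeros, counted with their indices, are $A+B$. Then $V$ is homotopic to $sU+\nu$,
where $s$ is a function that is positive where we arranged $V=U$ and negative where we
arranged $V=-U$. Trivialize $U^\perp$. The resulting map $S^3\to S^2$ has $A$ and $B$ as the
preimages of the two poles. So $\lambda=\pm\lk(A,B)$, with a universal sign. For $x\ov y$, which
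gives the negative Hopf band, $\lambda=1=\lk(A,B)$.
\end{proof}

\begin{lemma}\label{bound}
We have $\lambda\le1$. If $m_i>0$ whenever $\chi_i\ne0$, then $\lambda=1-\mu(g)$, where $\mu$ is
the Milnor number.
\end{lemma}

\begin{proof}
Regard $A$ and $B$ as integer combinations of plane branches, with multiplicities $A_p$ and
$B_p$ at the centers $p$ of the blow-ups. Their strict transforms are disjoint, so Noether's
formula gives $\lambda=\sum_pA_pB_p$.

Let $K$ be the canonical divisor of the resolution and $E=\sum E_i$. By adjunction, the strict
transform of $A+B$ has intersection number $-(K+E)\cdot E_i$ with every $E_i$. The multiplicity
at $p$ is the intersection number with the total transform of the exceptional curve of $p$.
By the projection formula we may compute it just after $p$ is blown up. We get
\[
A_p+B_p=2-k_p,
\]
where $k_p$ is the number of earlier exceptional curves through $p$. At the origin $k_p=0$, so
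$A_pB_p\le1$. At every other center $A_p+B_p\in\{0,1\}$, so $A_pB_p\le0$. Hence $\lambda\le1$.

Under the extra hypothesis $B=L_g$. If $g$ has $r$ branches, the proximity equalities give
$\sum_p(1-k_p)B_p=r$. Therefore $\lambda=r-\sum_pB_p(B_p-1)$, which equals $1-\mu(g)$ by
Milnor's formula.
\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{fgbar}}\label{proofs}

\subsection{Planar examples of the form $f\ov g$}
Table~\ref{table} lists the functions that we need. There $b$ is the number of binding
components, and $\lambda^*$ is the value of $d_3+\frac12$ for the opposite orientation.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|l|c|c|c|}
\hline
 & $f\ov g$ & $b$ & $\lambda$ & $\lambda^*$\\ \hline\hline
1 & $xy\,\ov{(x+y)}$ & 3 & $1$ & $1$\\
2 & $(y^2-x^3)\,\ov{xy}$ & 3 & $0$ & $2$\\
3 & $y(y-x^2)\,\ov{x(y+x^2)}$ & 4 & $0$ & $3$\\
4 & $y(y^2-x^3)\,\ov{x(y^2+x^3)}$ & 4 & $-4$ & $7$\\
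5 & $xy(y-x^j)\,\ov{(y^2+x^{2j+1})}$ & 4 & $1-2j$ & $2j+2$\\
6 & $xy(y-x^j)\,\ov{(y^2+x^{2j})}$ & 5 & $2-2j$ & $2j+2$\\
7 & $xy(y-x^j)(x+y)\,\ov{(y^2+x^{2j+1})(x+2y)}$ & 6 & $-2-2j$ & $2j+7$\\
8 & $(y^2-x^3)(x^2-y^3)\,\ov{xy(x^2+y^3)}$ & 5 & $-1$ & $5$\\ \hline
\end{tabular}
\smallskip
\caption{Planar open books of the form $f\ov g$. Here $j\ge1$.}\label{table}
\end{table}

In every row $xy$ divides $fg$ and the resolution is toric. So no curve has $\chi_i=1$, and
the curves with $\chi_i<0$ correspond to the edges of the Newton polygon. On such a curve,
$m_i$ is the weighted order of $f$ minus that of $g$. For example, in row 5 the weights of
$(x,y)$ are $(1,j)$ and $(2,2j+1)$, and they give
\[
(1+j+j)-2j=1,\qquad \bigl(2+(2j+1)+2j\bigr)-(4j+2)=1 .
\]
In the same way all these $m_i$ equal $1$ in rows 1--7. In row 8 they equal $1$ for the
weights $(2,3)$ and $-1$ for the weights $(3,2)$.

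Thus every function in the table has an isolated critical point. The resolution graph is a
tree, so \eqref{euler} gives $\chi(\Sigma)=\sum\chi_i=2-b$, and the page is planar. By (P3),
$\lambda^*=b-1-\lambda$.

In rows 1--7 we have $\lambda=1-\mu(g)$ by Lemma~\ref{bound}. In row 8 let $F$ be the fiber for
the weights $(3,2)$. For the purpose of computing linking numbers, $A=F$ and $B=L_{xy}-F$.
Hence $\lambda=5-6=-1$.

By (P3), a structure with $d_3\neq-\frac12$ is overtwisted. The structure in row 2 is
overtwisted too. Indeed its binding is a transverse link with $\slk=-\chi(\Sigma)=1$. The
binding consists of two unknots and a trefoil, with linking numbers $1,-2,-3$. In a tight
structure, Bennequin's inequality for the three components would give
$\slk\le(-1-1+1)+2(1-2-3)<1$.

\subsection{Proof of Theorem~\ref{main}}
By Proposition~\ref{hj}, $h_j$ has $d_3=\frac12-2j$. By (P3), $h_j(x,\ov y)$ has
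$d_3=\frac32+2j$. (Lekili \cite{Le} also obtains the two parities from a family and its
mirror image.) Together these give every element of $\Z+\frac12$, with a four-holed sphere as
page, and the structure is overtwisted if $d_3\ne-\frac12$. For $d_3=\frac12$ use $x\ov y$. For
$d_3=-\frac12$ use row 2 of Table~\ref{table}, and for $d_3=\frac32$ use its mirror image.\qed

\subsection{Proof of Theorem~\ref{fgbar}}
Rows 1, 2, 5 and 6 give overtwisted structures with every $\lambda\le1$, and Lemma~\ref{bound}
excludes all other values. This proves (a).

The last column of the table contains every positive integer. Conversely, (P3) and
Lemma~\ref{bound} give $\lambda^*=b_1(\Sigma)-\lambda\ge b_1(\Sigma)-1$ for any $f\ov g$. If
$\lambda^*\le0$, the page is therefore a disk or a Hopf band. Such an open book supports either
the tight structure or the structure with $d_3=\frac12$. This proves (b).\qed

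\section{Proof of Theorem~\ref{links}}\label{general}

The kernel of $\iota$ is the cokernel of the intersection matrix. It is finite, and it is
generated by the fibers $F_i$ over the curves $E_i$. The Euler class of $\xi_{\can}$ is torsion.
So the Euler class of $\xi$ is torsion if and only if $\iota\delta(\xi)=0$.

\subsection{The obstruction}
We prove (a). We use Rudolph's description of the plane field by a self-dual form \cite{Ru},
and a parity argument of the kind used for algebraically constructible functions \cite{MP}.

Give $X\setminus\{0\}$ the K\"ahler metric induced from $\C^n$, with K\"ahler form $\omega$. The
bundle of self-dual 2-forms is $\R\omega\oplus K_X$. A nowhere zero section of it determines an
almost complex structure, and hence a homotopy class of plane fields on $M$. The section
$\omega$ gives $\xi_{\can}$.

The form $d\re h\wedge d\im h$ is decomposable and nowhere zero, so its self-dual part
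$(\gamma\omega,\sigma)$ is nowhere zero. The corresponding almost complex structure preserves
$\ker dh$. Up to homotopy, it turns the outward normal of the Milnor tube into a field that is
positively transverse to the pages and positively tangent to the binding. So it gives $\xi_h$.

Both $\gamma$ and $\sigma$ are regular, in the real algebraic sense, away from $0$. Add
$\rho^N\sum c_{kl}\,dz_k\wedge dz_l$ to $\sigma$. For large $N$ this does not change the homotopy
class near $0$, by the \L ojasiewicz inequality. For generic $c_{kl}$ it makes $\sigma$ transverse
to the zero section. Then $S=\{\sigma=0\}$ is a nonsingular real algebraic surface away from $0$,
and $\gamma$ has no zeros on $S\setminus\{0\}$ near $0$. The class $\delta(\xi_h)$ is represented
by the locus where the two sections point in opposite directions, namely
\[
\Lambda=S\cap\{\gamma<0\}\cap M_\eps .
\]
After multiplying by a positive function we may assume that $\gamma$ is a polynomial.

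Resolve the Zariski closure of $S$ in $\tilde X$. We obtain a nonsingular real algebraic surface
$\tilde S$ and a proper regular map $\pi:\tilde S\to\tilde X$ such that $D=\pi^{-1}(E)$ is a normal
crossing divisor and $\tilde S\setminus D\cong S\setminus\{0\}$. Consider the compact 2-chain in
$\tilde S$ given by the closure of $\{\gamma<0,\ 0<\rho\le\eps\}$.

Along an irreducible component $D_k$ of $D$, the function $\gamma\circ\pi$ has a well defined order
of vanishing. If the order is odd, the chain lies on exactly one side of a generic point of
$D_k$. If it is even, the chain lies on both sides or on neither. So the mod $2$ boundary of
the chain is $\Lambda$ plus the sum of the $D_k$ of odd order. Therefore
\[
\iota\delta(\xi_h)\equiv\sum_{\text{odd order}}\pi_*[D_k]\pmod 2 .
\]
Regular maps carry algebraic classes to algebraic classes \cite[\S11.3]{BCR}. This proves (a).

\subsection{The construction}
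We prove (b). Let the dual graph be a tree, and let $\xi$ be overtwisted with $\iota\delta(\xi)$
algebraic mod $2$. We shall realize $\xi$ by a polynomial
\[
h=\rho^k\,f\,w\,\ov{y_1}\cdots\ov{y_l}.
\]
Here $f$ is holomorphic, $w$ sets the spin$^c$ structure, and each $y_j$ adds a negative Hopf band.

\subsubsection*{Step 1: the available functions}
Choose a divisor $Z>0$ supported on $E$ such that $\mathcal O(-Z)$ is very ample over $X$. Choose
complex polynomials $s_i$ that generate it and embed $\tilde X$ in $X\times\mathbb P^N$. Put
$\rho=\sum|s_i|^2$, and let $f$ be a generic linear combination of the $s_i$. The divisor of $f$ is
$Z$ plus a nonempty smooth curve $\Gamma$, which meets $E$ transversally at smooth points of $E$.

The functions $z_i,\ov z_i,s_i\ov s_j/\rho$ embed $\tilde X$ as a real algebraic manifold. So the
algebra $\mathcal A$ that they generate is dense in the smooth functions on a compact neighborhood
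of $E$. The approximation can keep a finite jet at a point. It can also keep the vanishing on
a nonsingular real algebraic curve, since the ideal of smooth functions vanishing on such a
curve is generated by polynomials. Every element of $\mathcal A$ becomes a real polynomial on $X$
after multiplication by a power of $\rho$.

\subsubsection*{Step 2: the factor $w$}
Since the graph is a tree, $\iota\delta(\xi)$ is represented by an oriented embedded multicurve
$C\subset E$ that avoids $\Gamma$ and the double points of $E$. If the class is zero, take
$C=\emptyset$. The part of $C$ in each $E_i$ has an algebraic class mod $2$. So a small isotopy
makes $C$ a nonsingular real algebraic curve \cite[\S12.4]{BCR}.

Near a component of $C$ choose smooth coordinates $(t,\tau,v)\in S^1\times\R\times\C$ such that
$C=\{\tau=v=0\}$ is oriented by $t$, and $v$ is locally a holomorphic equation of $E$ times a
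smooth unit. Then $f=v^mG$ with $m>0$ and $G$ a smooth unit. Replacing $v$ by $ve^{-int}$ with
$n$ large, we arrange that
\begin{equation}\label{twist}
\partial_t\arg G>0\quad\text{along }C .
\end{equation}

Put $w^0=\tau+i\re v$ near $C$. On the two sides of $C$ the function $w^0|_E$ has locally constant
argument, so it extends to the rest of $E$ without zeros. Now choose integers $n_i\ge0$. In a small
disk in each $E_i$, away from $C$, $\Gamma$ and the double points, alter the extension so that it
has $n_i$ positive and $n_i$ negative nondegenerate zeros. Extend $w^0$ smoothly to a neighborhood
of $E$. Let $w\in\mathcal A$ be a close approximation of $w^0$ that vanishes on $C$.

Near $C$ we have $w|_E=e\tau$ with $e$ close to $1$. Extend $e$ independently of $v$, and write
$w/e=\tau'+i\kappa$ and $v'=\kappa+i\im v$. Then $(t,\tau',v')$ are coordinates, and
\begin{equation}\label{normal}
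w=e\,(\tau'+i\re v'),\qquad v=\alpha v'+\beta\ov{v'},
\end{equation}
where $e,\alpha,\beta$ are $C^1$-close to $1,1,0$. The second equation holds because $\kappa$
vanishes on $E$. It follows that the zeros of $w|_E$ are $C$ and the nondegenerate zeros, and that
$w$ is a submersion at all of them.

\subsubsection*{Step 3: the open book of $fw$}
We find fields $(W,V)$ near each point $p\in E$. Below, $m$ is the multiplicity of $Z$ along a
component of $E$ through $p$, and $o(1)$ refers to points tending to $p$.

If $w(p)\ne0$, take holomorphic coordinates adapted to $E\cup\Gamma$, one of which is an equation
$v$ of that component. If $p$ is an isolated zero of $w|_E$, take the coordinates $(w,v)$. In both
cases let $V$ rotate $v$ and let $W$ dilate $v$. Then
\[
V\log(fw)=im+o(1),\quad W\log(fw)=m+o(1),\quad V\log\rho=o(1),\quad W\log\rho=2m+o(1).
\]

If $p\in C$, use the coordinates in \eqref{normal}. Let $V=\partial_t$, and let $W$ dilate $\tau'$
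and $v'$ together. Then $V\log w$ and $V\log v$ are small, while $W\log w$ and $W\log v$ are
$1+o(1)$. By \eqref{twist}, $V\arg(fw)$ is at least a positive constant. Also $V\log(fw)$ and
$V\log\rho$ are bounded, and
\[
W\log(fw)=m+1+o(1),\qquad W\log\rho=2m+o(1).
\]

In all cases the pair is good for $fw$ and for $f$, and both fields are tangent to the zero set of
$fw$. Subtract a multiple of $W$ from $V$ to make it tangent to $M_\eps$, and patch by a partition of
unity. The resulting field satisfies the hypotheses of Lemma~\ref{lutz} both for $\arg f$ and for
$\arg(fw)$. For $\arg f$ the link $T$ is empty, so the field represents $\xi_{\can}$. Hence the open
book $\arg(fw)$ gives the half Lutz twist of $\xi_{\can}$ along its own link $T$, which we now find.

Each negative zero of $w|_{E_i}$ contributes a fiber $F_i$ to $T$. Over each component of $C$ the
binding has two components, $\{\tau'=\re v'=0,\ \pm\im v'>0\}$. The map $v'\mapsto-v'$ exchanges
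them, preserves $V$ and the orientation, and conjugates $w/e$. So exactly one of the two lies in
$T$. Thus
\[
[T]=[\tilde C]+\sum n_i[F_i],\qquad \iota[\tilde C]=[C]=\iota\delta(\xi),
\]
where $\tilde C$ is a lift of $C$. Since the $F_i$ generate the finite group $\ker\iota$, we can choose
the $n_i\geq0$ so that $[T]=\delta(\xi)$. By (P2) the open book then has the spin$^c$ structure of $\xi$.

If the Euler class is torsion, we can also make its $d_3$ smaller than $d_3(\xi)$. Increase $n_1$ by a
multiple $n$ of the order of $[F_1]$. This adds to $T$ a null-homologous link of $n$ parallel fibers,
whose self-linking number is $\ell n^2+O(n)$. Here $\ell$ is the rational linking number of two fibers
over $E_1$. It is a diagonal entry of minus the inverse of the intersection matrix, so $\ell>0$. By
(P2), $d_3\to-\infty$ as $n\to\infty$.

By (P1), whether or not the Euler class is torsion, there is now an $l\ge1$ such that $l$ negative
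stabilizations of the open book $\arg(fw)$ support $\xi$.

\subsubsection*{Step 4: the negative stabilizations}
Fix $p\in\Gamma\cap E$. Rescaling holomorphic coordinates by smooth units, we get coordinates $(u,v)$
at $p$ with $\rho=|v|^{2m}$ and $fw=uv^m$. Let $\psi$ be a cutoff function of $|u|^2+|v|^2$, with small
support and equal to $1$ near $p$. With $\zeta=e^{2\pi i/l}$, put
\[
y_j^0=\psi\cdot(|u|^2-\zeta^jv)+1-\psi,\qquad j=1,\dots,l .
\]
Let $y_j\in\mathcal A$ be a close approximation of $y_j^0$ with the same 2-jet at $p$. Then $p$ is the
only zero of $y_j$ on $E$, and $y_j$ is $C^1$-close to $1$ near $C$. Put $H=fw\,\ov{y_1}\cdots\ov{y_l}$.
At points of $E$ other than $p$, the pairs of Step 3 remain good for $H$.

Near $p$ put $r=(|u|^4+|v|^2)^{1/4}$. Let $V$ rotate $u$, and let $W$ generate the flow $(e^tu,e^{2t}v)$.
Then $Vy_j=O(r^3)$ and $Wy_j=2y_j+O(r^3)$. Fix a small constant $c>0$. At any point close to $p$, at most
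one $j$ has $|y_j|<cr^2$, and if there is one then $|u|^2$ and $|v|$ are both comparable to $r^2$. At such
a point, add to $V$ and $W$ vectors of length $O(r^3)$ in the $v$-direction so that $Vy_j=0$ and
$Wy_j=2y_j$. This changes the logarithmic derivatives of the other factors by $O(r)$. So at all points
near $p$,
\[
V\log H=i+o(1),\quad W\log H=1+2m+2l+o(1),\quad V\log\rho=o(1),\quad W\log\rho=4m+o(1).
\]
These pairs are good. Off $E$, the factors of $H$ have disjoint regular zero sets. For large $k$, the
function $h=\rho^kH$ is a real polynomial that vanishes at $0$. By Lemma~\ref{good} it has an isolated
critical point, and its Milnor open book is $\arg H$ on $M_\eps$.

It remains to identify this open book. The estimates above are uniform along the linear paths from the
$y_j$ to the $y_j^0$, so we may replace each $y_j$ by $y_j^0$. Then $H$ differs from $fw$ only in a solid
torus $\{|u|\le u_0,\ |v|=\mathrm{const}\}$ around a component of the binding. There $H$ is $u$ times a
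function invariant under rotation of $u$. Any deformation of the argument of that invariant function
yields an isotopy of open books, because the rotation stays transverse to the pages.

The orbit space of the solid torus is an annulus. On it $y_j^0$ has a single nondegenerate zero, which
corresponds to a meridian of the binding, and $y_j^0=1$ near the outer boundary. Deform $\arg y_j^0$ until
it is constant outside a thin neighborhood of the radial arc from this zero to the binding. Deform $\arg v^m$
until it is constant on these neighborhoods. The preimages of the neighborhoods are $l$ disjoint balls, each
meeting the old binding in one arc. In each ball the open book is changed in the same way as when the trivial
open book $\arg u$ on $S^3$ is replaced by $\arg(u\ov y)$ with $y=|u|^2-v$. Since $(u,y)$ are positively oriented
coordinates, the latter is the negative Hopf band.

So the Milnor open book of $h$ is obtained from $\arg(fw)$ by $l$ boundary connected sums with the negative Hopf
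band. Hence $\xi_h=\xi$, which proves (b).

\subsection{Conclusion}
If $H_1^{\alg}(E)=H_1(E;\Z/2)$, then $H_1(E;\Z/2)$ is generated by the homology of the components $E_i$. So the
dual graph is a tree, and (b) applies to every overtwisted structure. Conversely, $\iota$ is onto, and by (P1)
and (P2) every element of $H_1(M;\Z)$ equals $\delta(\xi)$ for some overtwisted $\xi$. If all of these are real
algebraic on $X$, then (a) gives $H_1^{\alg}(E)=H_1(E;\Z/2)$. This proves (c).\qed

\end{document}
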